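# Slice surfaces as Seifert surfaces: a short proof of the Park–Wu–Yang additivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Wu and Yang proved that the rational slice genus is additive for two $\nu^+$-sharp knots when one is totally locally trivial. They deduced that a $\nu^+$-sharp local knot in a rational homology sphere keeps its slice genus. We give a short proof of these results, including the genus bound of Wu and Yang on which they rest. The main observation is that a rational slice surface in $Y\times I$ is a rational *Seifert* surface in a hypersurface separating the two ends. No surgery formula or correction term is needed. The genus equality for local knots also extends to all closed oriented 3-manifolds.

## 1. Introduction

For a knot $K$ in a rational homology sphere $Y$, write $g(K)=g_{Y\times I}(K)$ for its rational slice genus, and $-K\subset -Y$ for its reversed mirror. Put
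$$\bar\nu(K)=\max\{\nu^+(K),\nu^+(-K)\}.$$
The knot is *$\nu^+$-sharp* if $\bar\nu(K)=g(K)$. The other definitions are recalled in §2. We prove Theorems 1.1–1.3 of [PWY], which are the following two statements.

**Theorem A.** *Let $K\subset Y$ and $K'\subset Y'$ be $\nu^+$-sharp knots in rational homology spheres, with $K'$ totally locally trivial. Then $K\#K'$ is $\nu^+$-sharp and*
$$g(K\#K')=g(K)+g(K').$$

**Corollary B.** *Let $Y,Y'$ be rational homology spheres, $K\subset Y$ a $\nu^+$-sharp knot, and $O\subset Y'$ the unknot. Then $K\#O$ is $\nu^+$-sharp and $g(K\#O)=g(K)$. In particular, a $\nu^+$-sharp knot $K\subset S^3$ induces a $\nu^+$-sharp local knot in $Y'$, and $g_{Y'\times I}(K)=g_4(K)$.*

### Previous work

The bound $\nu^+\le g_4$ in $S^3$ is due to Hom and Wu [HW], building on Rasmussen [Ra]. Wu and Yang [WY] extended it to rational homology spheres. Hedden and Raoux [HR1, HR2] proved analogous bounds for $\tau$-invariants. Before [PWY], the equality $g_{Y\times I}(K)=g_4(K)$ for local knots was known when $g_4(K)\le1$ [NOPP], when $Y=S^1\times S^2$ [DNPR], and when $Y$ embeds in $S^4$ [KR].

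The only earlier proof of Theorem A that I know is that of [PWY]. It uses the Künneth formula to squeeze $g(K\#K')$ between a lower and an upper bound. I keep this outline, and the upper bound comes from the same band construction, which [PWY] adapt from Ni and Vafaee [NV].

### What is new

1. **The lower bound $\nu^+\le g$.** This is the hard step, and [PWY] quote it from [WY]. The proof there reduces by Morse surgery to knots whose rational longitude is a framing. It then uses the mapping cone formula with completed coefficients, an analysis of patterns in the cone, and twisted coefficients for planar surfaces. Here these are replaced by one neighbourhood construction and one commutative square (§5), with no cases.

2. **The mirror symmetry.** The equality $\nu^+(K')=\nu^+(-K')$ is proved in [PWY] using middle relative $\mathrm{Spin}^c$ structures and a formula for their gradings in terms of correction terms. Here it is read off from a mirrored Heegaard diagram.

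3. **The unknot.** Its local triviality is deduced in [PWY] from the genus bound and the splitting criterion of [Ho] and [WY]. Here it follows by placing the two basepoints side by side.

The argument also gives the following extension.

**Theorem C.** *Let $K\subset S^3$ be a knot and $Y$ any closed connected oriented 3-manifold. The induced local knot satisfies*
$$\bar\nu(K)\le g_{Y\times I}(K)\le g_4(K),$$
*where $\bar\nu(K)$ is computed in $S^3$. So the two genera agree whenever $K$ is $\nu^+$-sharp.*

Factoring a cobordism map through the boundary of a neighbourhood of a surface is Ozsváth and Szabó's route to adjunction inequalities [OS3]. It is also used in [HR1] and [WY]. Our variation is to include the knot in the neighbourhood, so that no surgery is performed.

## 2. Definitions and standard facts

All manifolds are smooth and oriented, and $\mathbb F=\mathbb Z/2$. In this section $K$ is a knot in a closed connected 3-manifold $Y$, and $[K]\in H_1(Y)$ has finite order $p$.

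### Slice surfaces

Let $N$ be a tubular neighbourhood of $K$. An *$m$-strand cable* of $K$ is a union of coherently oriented parallel curves on $\partial N$ that is homologous in $N$ to $mK$. The kernel of $H_1(\partial N)\to H_1(Y\setminus\operatorname{int}N)$ is generated by the unique $p$-strand cable $L_K$ with $\operatorname{lk}(L_K,K)=0$.

A *slice surface* for $K$ is a compact, connected, properly embedded surface $F\subset Y\times[0,1]$ with boundary $L_K\times\{1\}$. Set
$$\gamma(F)=\frac12-\frac{\chi(F)}{2p},\qquad g(K)=\min_F\gamma(F).$$
When $p=1$, $\gamma(F)$ is the genus of $F$. Clearly $g(-K)=g(K)$.

In [PWY] only the class of $\partial F$ in $H_1(\partial N)$ is prescribed. This gives the same minimum: in a collar, one can cap trivial circles by discs and adjacent oppositely oriented curves by annuli, without decreasing $\chi$.

### Knot Floer complexes

Let $R=\mathbb F[U,V]$. For a torsion $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y$, let $\mathcal C(K,\mathfrak s)$ be the knot Floer complex in which a disc has weight $U^{n_w}V^{n_z}$. It is free and finitely generated over $R$. Setting $V=1$ gives $CF^-(Y,\mathfrak s)$, and setting $U=V=0$ gives a complex computing $\widehat{HFK}(K,\mathfrak s)$.

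The differential preserves the Alexander grading $A$, where $A(U)=-1$ and $A(V)=1$. For fixed $\mathfrak s$, this grading takes values in one coset of $\mathbb Z$ in $\mathbb Q$. We use the symmetric normalization of [HL] and [PWY], for which
$$2A=\operatorname{gr}_w-\operatorname{gr}_z .$$
Indeed, both sides change by $2(n_z-n_w)$ across a rational domain [LL], and both are symmetric about $0$ on the sum of the groups $\widehat{HFK}(K,\mathfrak s)$.

This complex is the usual repackaging of $CFK^\infty$; see [Z2, §1.5]. Its part in Alexander grading $a$ is $CFK^\infty\{i\le0,\ j\le a\}$, and setting $V=1$ is the inclusion of this part into $CFK^\infty\{i\le0\}$. Filtered homotopy equivalences correspond to $A$-preserving ones over $R$.

For any such complex $C$, let
$$v_a:H_*(C)_{A=a}\longrightarrow H_*(C|_{V=1})$$
be the induced map. When $Y$ is a rational homology sphere, the definition in [WY, PWY] reads
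$$\nu^+(C)=\min\{a: v_a\text{ is onto modulo }U\text{-torsion}\},\qquad \nu^+(K)=\max_{\mathfrak s}\nu^+(\mathcal C(K,\mathfrak s)).$$

Write $C[r]$ for $C$ with its Alexander grading raised by $r$. Call a complex *negligible* if it becomes contractible when $U$ and $V$ are inverted. This says exactly that the corresponding $CFK^\infty$-type complex is acyclic, since $\mathbb F[U,U^{-1}]$ is a principal ideal domain.

A knot $K'$ in a rational homology sphere is *totally locally trivial* if, for every $\mathfrak t$,
$$\mathcal C(K',\mathfrak t)\simeq R[r_{\mathfrak t}]\oplus E_{\mathfrak t}\tag{1}$$
with $r_{\mathfrak t}\in\mathbb Q$ and $E_{\mathfrak t}$ negligible. The definition in [PWY] also specifies the value of $r_{\mathfrak t}$, which we will not need.

### Four standard facts

None of the following is a statement about slice genus.

**(F1) Connected sums** ([OS2, Theorem 7.1], [OS4, Theorem 5.1], [Rx, Lemma 3.8]). There is an $A$-preserving homotopy equivalence
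$$\mathcal C(K\#K',\mathfrak s\#\mathfrak t)\simeq\mathcal C(K,\mathfrak s)\otimes_R\mathcal C(K',\mathfrak t).$$

**(F2) Mirrors** ([OS2, §3.5]). If $(\Sigma,\alpha,\beta,w,z)$ presents $(Y,K)$, then $(-\Sigma,\alpha,\beta,z,w)$ presents $(-Y,-K)$. So, up to relabelling $\mathrm{Spin}^c$ structures, the complexes of $-K$ come from those of $K$ by transposing the differential and exchanging $U$ with $V$. Each generator keeps its Alexander grading, since $(\operatorname{gr}_w,\operatorname{gr}_z)$ becomes $(-\operatorname{gr}_z,-\operatorname{gr}_w)$.

**(F3) Three-dimensional adjunction** ([Ju, Theorem 2]). Let $K_0$ be a knot in a closed 3-manifold. Suppose a $p$-strand cable of $K_0$ bounds a connected surface $S$ in the exterior of $K_0$. Then, for torsion $\mathfrak u$, the group $\widehat{HFK}(K_0,\mathfrak u)$ vanishes in Alexander gradings greater than $\frac12-\frac{\chi(S)}{2p}$.

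To obtain this form, apply Juhász's inequality to $S$ and $-S$ in the exterior with two meridional sutures. For the meridional trivialization his constant is $\chi(S)-p$ in both cases. Thus the Alexander gradings lie in an interval of length $1-\chi(S)/p$, and they are symmetric about $0$.

**(F4) Maps induced by annuli** ([Z1], [Z2, Theorem 1.4 and §9]). Let $W:Z\to Y$ be a connected cobordism containing a properly embedded annulus $T$ from $K_0\subset Z$ to $K\subset Y$, both of finite order. Let $\mathfrak s\in\mathrm{Spin}^c(W)$ be torsion on both ends. There is an $R$-linear chain map
$$f:\mathcal C(K_0,\mathfrak s|_Z)\to\mathcal C(K,\mathfrak s|_Y)$$
which, on setting $V=1$, induces the Ozsváth–Szabó cobordism map $\Phi_{W,\mathfrak s}$ on $HF^-$. It shifts $\operatorname{gr}_w$ and $\operatorname{gr}_z$ by
$$\tfrac14\bigl(c^2-2\chi(W)-3\sigma(W)\bigr),$$
with $c=c_1(\mathfrak s)$ and $c=c_1(\mathfrak s\pm PD[T])$ respectively; the sign depends on conventions. In particular, **$f$ preserves $A$ if the intersection form of $W$ vanishes.**

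This is the simplest case of the link cobordism maps. One builds $W$ by attaching handles away from the knot, and $f$ is the composite of the usual handle maps with the second basepoint recorded.

## 3. Proofs of Theorem A and Corollary B

In §§4–5 we prove, for all knots in rational homology spheres, that
$$g(K\#K')\le g(K)+g(K'),\tag{2}$$
$$\bar\nu(K)\le g(K).\tag{3}$$

**Proof of Theorem A.** Take the splittings (1) and put $\rho=\max_{\mathfrak t}r_{\mathfrak t}$. By (F1),
$$\mathcal C(K\#K',\mathfrak s\#\mathfrak t)\simeq\mathcal C(K,\mathfrak s)[r_{\mathfrak t}]\ \oplus\ \bigl(\mathcal C(K,\mathfrak s)\otimes_R E_{\mathfrak t}\bigr),$$
and the last summand is negligible. A negligible summand contributes only $U$-torsion to the homology at $V=1$, so it does not affect $\nu^+$. Hence
$$\nu^+(K')=\rho,\qquad \nu^+(K\#K')=\nu^+(K)+\rho.$$

The operation in (F2) fixes $R[r]$ and preserves negligibility. So the same equations hold for $-K$ and $-K'$, with the same $\rho$. Therefore $\bar\nu(K\#K')=\bar\nu(K)+\bar\nu(K')$. Sharpness, (3) and (2) now give
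$$g(K)+g(K')=\bar\nu(K\#K')\le g(K\#K')\le g(K)+g(K').$$
Equality holds throughout, which proves both assertions. ∎

**Proof of Corollary B.** The unknot $O\subset Y'$ has a diagram with $w$ and $z$ in the same region. Thus $\mathcal C(O,\mathfrak t)$ is obtained from $CF^-(Y',\mathfrak t)$ by substituting $UV$ for $U$, and every generator has $A=0$. Smith normal form over $\mathbb F[U]$ gives
$$\mathcal C(O,\mathfrak t)\cong R^{\,b}\oplus\bigoplus_i\Bigl(R\xrightarrow{(UV)^{k_i}}R\Bigr),\qquad b=\operatorname{rank}_{\mathbb F[U,U^{-1}]}HF^\infty(Y',\mathfrak t).\tag{4}$$
For a rational homology sphere, $b=1$ [OS1, Theorem 10.1]. So $O$ is totally locally trivial with all $r_{\mathfrak t}=0$, and $\bar\nu(O)=0=g(O)$. Apply Theorem A. ∎

## 4. The upper bound

Both (2) and (3) use the following lemma.

**Lemma 1.** *Let $F$ be a slice surface for a knot $K$ of finite order. The positive normal field of $L_K$ in the torus $\partial N$ extends to a nowhere-zero normal field $n$ on $F$.*

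*Proof.* Extend the field generically, and let $F^+$ and $L_K^+$ be the push-offs. The signed number of zeros is $F\cdot F^+=\pm\operatorname{lk}(L_K,L_K^+)$. Pushing $L_K^+$ into $N$ shows that
$$\operatorname{lk}(L_K,L_K^+)=p\operatorname{lk}(L_K,K)=0.$$
Since $F$ is connected, the zeros can be cancelled. ∎

**Proof of (2).** Let $F,F'$ be slice surfaces for $K,K'$, whose orders are $p,p'$. The order of $K\#K'$ is $m=\operatorname{lcm}(p,p')$.

Using Lemma 1, take $m/p$ disjoint parallel copies of $F$ and $m/p'$ of $F'$. Their projections to $Y$ and $Y'$ miss small balls outside the knot neighbourhoods. Forming the connected sum along these balls places all the copies disjointly in $(Y\#Y')\times I$.

The two boundaries are an $(m,q)$-cable of $K$ and an $(m,q')$-cable of $K'$, with respect to some longitudes $\lambda,\lambda'$. Each consists of $m$ parallel strands with a braid $\delta^q$ or $\delta^{q'}$ inserted, where $\delta=\sigma_1\cdots\sigma_{m-1}$. In an added collar, attach $m$ parallel copies of the band that turns $K\sqcup K'$ into $K\#K'$.

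The resulting surface $G$ bounds the $(m,q+q')$-cable of $K\#K'$ with respect to $\lambda\#\lambda'$. The linking number of this cable with $K\#K'$ is
$$\bigl(m\operatorname{lk}(\lambda,K)+q\bigr)+\bigl(m\operatorname{lk}(\lambda',K')+q'\bigr)=0,$$
so the cable is $L_{K\#K'}$.

Each component of $G$ has nonempty boundary that is null-homologous in $Y\#Y'$. It therefore uses a positive multiple of $m$ strands, so $G$ is connected. Finally,
$$\chi(G)=\frac mp\chi(F)+\frac m{p'}\chi(F')-m,$$
which says that $\gamma(G)=\gamma(F)+\gamma(F')$. ∎

## 5. The lower bound

Here $Y$ is any closed connected 3-manifold, and $K\subset Y$ has finite order $p$. Put $X=Y\times[0,2]$ and $K_0=K\times\{1\}$.

**Lemma 2.** *Let $F\subset Y\times[0,1]$ be a slice surface for $K$. There is a closed connected hypersurface $Z$ that cuts $X$ into connected cobordisms $W_0:Y\to Z$ and $W:Z\to Y$, such that:*

1. *$K_0\subset Z$, and the annulus $K\times[1,2]$ is properly embedded in $W$;*
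2. *a $p$-strand cable of $K_0$ bounds a copy of $F$ in the exterior of $K_0$ in $Z$.*

*Proof.* Let $N_0\subset N$ be a thinner concentric solid torus. Extend $F$ by the radial annuli in $Y\times\{1\}$ running from $L_K$ to $\partial N_0$, and round the corner. The field $n$ of Lemma 1 extends over these annuli, tangent to the concentric tori. Thickening the extended surface along $n$ gives an embedded connected 3-manifold with boundary,
$$P=(N_0\times\{1\})\cup(F\times[-\varepsilon,\varepsilon])\subset\operatorname{int}X.$$
It is oriented, by the orientation of $F$ together with $n$, so it is two-sided.

Let $Q\cong P\times[0,1]$ be a thin collar of $P$, taken on the side that lies below $N_0\times\{1\}$. Then $Q$ meets $K\times[1,2]$ only in $K_0$. Its boundary is the double of $P$, which is connected and contains $P$.

Join $Q$ to a thin collar of $Y\times\{0\}$ by a 1-handle attached away from $P$. By general position, the handle can be chosen to miss the annulus. Let $W_0$ be the union, with corners smoothed, and let $W$ be the closure of its complement. Their common boundary $Z\cong Y\#\partial Q$ is connected, and hence so is $W$. Property 1 holds by construction, and property 2 holds because $P\subset Z$. ∎

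**Proposition 3.** *For every torsion $\mathfrak s\in\mathrm{Spin}^c(Y)$, there is an $a\le g(K)$ such that*
$$v_a:H_*(\mathcal C(K,\mathfrak s))_{A=a}\longrightarrow HF^-(Y,\mathfrak s)$$
*is surjective.*

*Proof.* Apply Lemma 2 to a surface with $\gamma(F)=g(K)$. Pull $\mathfrak s$ back to $X$, and let $\mathfrak u$ be its restriction to $Z$, which is torsion. Let $a$ be the largest number at most $g(K)$ in the coset of Alexander gradings of $\mathcal C(K_0,\mathfrak u)$.

The intersection form of $W$ vanishes, because $W\subset Y\times[0,2]$. So (F4) gives a commutative square
$$\begin{array}{ccc}
H_*(\mathcal C(K_0,\mathfrak u))_{A=a}&\xrightarrow{\quad f_*\quad}&H_*(\mathcal C(K,\mathfrak s))_{A=a}\\[3pt]
\big\downarrow{\scriptstyle v_a}&&\big\downarrow{\scriptstyle v_a}\\[3pt]
HF^-(Z,\mathfrak u)&\xrightarrow{\ \ \Phi_{W,\mathfrak s}\ \ }&HF^-(Y,\mathfrak s).
\end{array}$$

*The bottom map is onto.* By the composition law [OS3, Theorem 3.4], the composite $\Phi_{W,\mathfrak s}\circ\Phi_{W_0,\mathfrak s}$ is the sum of the maps of $X$ over all $\mathrm{Spin}^c$ structures that agree with $\mathfrak s$ on $W_0$ and on $W$. There is only one such structure, since $W_0$ contains $Y\times\{0\}$. The composite is therefore the map of a product cobordism, which is an isomorphism.

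*The left map is an isomorphism.* Cancel all arrows with coefficient $1$ in $\mathcal C(K_0,\mathfrak u)$. The remaining generators $x$ form a basis of $\widehat{HFK}(K_0,\mathfrak u)$. By property 2 and (F3), they satisfy $A(x)\le g(K)$, and hence $A(x)\le a$. So setting $V=1$ gives a bijection
$$U^kV^{\,k+a-A(x)}x\longmapsto U^kx\qquad(k\ge0)$$
from an $\mathbb F$-basis of the part in Alexander grading $a$ to an $\mathbb F$-basis of the complex at $V=1$.

It follows that the right map is onto. ∎

**Proof of (3).** For a rational homology sphere, Proposition 3 gives $\nu^+(K)\le g(K)$. Applied to $-K$, it gives $\nu^+(-K)\le g(-K)=g(K)$. ∎

This completes the proofs of Theorem A and Corollary B.

## 6. Local knots in arbitrary 3-manifolds

**Proof of Theorem C.** The inequality $g_{Y\times I}(K)\le g_4(K)$ is immediate. For the other one, fix a torsion $\mathrm{Spin}^c$ structure $\mathfrak s$ on $Y$.

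We first recall why $HF^\infty(Y,\mathfrak s)\ne0$. With totally twisted coefficients, this homology is $\mathbb F[U,U^{-1}]$, and the generators $t_i$ of $H^1(Y)$ act trivially [OS1, Theorem 10.12]. Set the $t_i$ equal to $1$, one at a time. At each step, the long exact sequence for multiplication by $t_i-1$ preserves the following property: the homology is nonzero, and every $t_j-1$ acts nilpotently on it.

Thus $b\ge1$ in the decomposition (4) for the unknot $O\subset Y$. By (F1), the complex of $K\subset S^3$ is, up to homotopy, a direct summand of the complex $\mathcal C(K\#O,\mathfrak s)$ of the local knot. Surjectivity of $v_a$ passes to direct summands, so Proposition 3 gives $\nu^+(K)\le g_{Y\times I}(K)$. The same argument in $-Y$ bounds $\nu^+(-K)$. ∎
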